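\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hh}{\mathbf{H}}
\newcommand{\rel}{\ \mathrm{rel}\ }
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Invariance of the homotopy index for braids]
{Cutting corners: the topological invariance of the homotopy index for braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghrist, Van den Berg and Vandervorst attach a Conley-type index to bounded
proper classes of discretized braid diagrams. Their main theorem says that it
depends only on the topological braid class. We give an elementary proof. A
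redundant column of anchor points can be removed by a straight-line homotopy
which never creates a crossing. This observation makes it unnecessary to use
singular perturbation theory, continuation of Conley indices, or the relations
of the braid group.
\end{abstract}

\maketitle

\section{Prelude}

Graphs which evolve under a scalar parabolic equation can lose intersections
but cannot gain them. Ghrist, Van den Berg and Vandervorst \cite{GVV} built a
Morse theory on this principle. They fix some strands $v$ of a piecewise linear
closed braid diagram, let the others, $u$, move under a discrete parabolic flow,
and use braid classes as isolating neighborhoods. The result is a pointed
homotopy type $\hh(u\rel v)$ whose nontriviality forces invariant sets.

A much cruder operation also fails to create intersections: cutting the same
corner off every strand. We show that this operation accounts for the
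invariance properties of $\hh$.

\subsection{The invariance theorem}
The index is computed in a space whose dimension grows with the period $d$ of
the discretization, and whose shape depends on $v$. The main result of
\cite{GVV}, on which the Lagrangian forcing theorems of that paper rest, is
that neither choice matters. Definitions are recalled in
\S\S\ref{spaces}--\ref{flows}.

\begin{theorem}[{\cite[Theorem 19]{GVV}}]\label{main}
Let $u\rel v$ and $\tilde u\rel\tilde v$ be discretized braid pairs, of any two
periods, which lie in the same bounded proper topological class of pairs. Then
\[
\hh(u\rel v)=\hh(\tilde u\rel\tilde v)
\]
as pointed homotopy types.
\end{theorem}

A special case concerns the operator $\E$ which raises the period by one by
repeating the last anchor point of each strand.

\begin{theorem}[{\cite[Theorem 20]{GVV}}]\label{stab}
If $u\rel v$ is bounded and proper and its last anchor points are distinct,
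then $\hh(\E u\rel\E v)=\hh(u\rel v)$.
\end{theorem}

The condition on anchor points is the convention of \cite{GVV} for choosing a
representative on which $\E$ acts.

Our proof runs as follows. The index of a class with $k$ crossings is obtained
from its closure by collapsing all diagrams with fewer than $k$ crossings.
A homotopy is therefore allowed to leave the class, provided that it does so by
losing crossings. Pushing one column of anchor points linearly towards a
monotone function of the two adjacent columns is such a homotopy. It shows that
all grids which see every crossing of a topological diagram give the same
index. Finally, nearby diagrams in an isotopy are ordered in the same way on a
suitable grid, so the index is locally constant along isotopies.

\subsection{History and outline}
The proof in \cite{GVV} has three parts. Theorem~\ref{stab} is obtained from a
fast--slow system, using a theorem of Conley and Fife \cite{CF}, isolating
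blocks, and compactness arguments. Changes of $v$ are handled by continuation
along a family of flows. The braid relations are then realized by discrete
isotopies of large period. The theorem is used in this form in \cite{GV,CV}.
The closest later work is that of Spendlove and Vandervorst \cite{SV}, who
grade the whole phase space by lap number and extract a finer algebraic
invariant; their proof of stabilization again uses singular perturbation.

Several of our ingredients are borrowed. For the operator $\E$, our homotopy
can be taken to follow the orbits of the fast system of \cite{GVV}. What is new
is that it can be applied to the index pairs directly, with no perturbation,
and that a nonlinear version of it deals with all isotopies. The sign rules in
\S\ref{count} are the simplest instances of variation diminishing \cite{Karlin}.
Lemma~\ref{sturm} is the discrete Sturm principle
\cite{Schwarz,Smillie,Smith}, \cite[Proposition 11]{GVV}, which we prove in the
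form we need. Lemma~\ref{chord} imitates the retraction onto broken geodesics
\cite[\S16]{Milnor}, and formula \eqref{phi} is a one-sided variant of McShane's
extension formula \cite{McShane}. From the literature we assume only that the
Conley index is well defined.

Diagrams and their sampling are treated in \S\ref{spaces}. In \S\ref{flows} we
rewrite the dynamical definition of $\hh$ in terms of crossing numbers. The
theorems are proved in \S\ref{invariance}, where no flow appears, and
\S\ref{postlude} contains remarks.

\section{Spaces of braid diagrams}\label{spaces}

\subsection{Definitions}
A \emph{grid} of period $d\ge1$ is a set $G=\{x_i\}_{i\in\Z}\subset\R$ with
$x_i<x_{i+1}$ and $x_{i+d}=x_i+1$. Let $\tau$ be a permutation of
$\{1,\dots,n+m\}$ which preserves $\{1,\dots,n\}$, where $n,m\geq 1$. A
\emph{diagram on $G$} is a family $w$ of \emph{strands} $w^\alpha:G\to\R$ such
that
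\[
w^\alpha(x+1)=w^{\tau(\alpha)}(x).
\]
The numbers $w^\alpha_i=w^\alpha(x_i)$ are its \emph{anchor points}. A
\emph{topological diagram} is a family of continuous functions $\R\to\R$
satisfying the same equation. Linear interpolation turns a diagram $w$ on $G$
into a topological diagram $\beta(w)$. We write $w=u\cup v$, where $u$ consists
of the first $n$ strands, called \emph{free}, and $v$ is the \emph{skeleton}.

Strands are unordered: we identify diagrams which differ by relabeling within
$u$ and within $v$, with $\tau$ conjugated accordingly. Each map or homotopy
below applies one formula to all strands, and so respects this identification.

A \emph{difference} of $w$ is a function $\xi=w^\alpha-w^\gamma$ with
$\alpha\ne\gamma$. A diagram is \emph{collapsed} if some difference vanishes
identically. A topological diagram is \emph{nonsingular} if every zero of every
difference is isolated and is a change of sign. A diagram $w$ on $G$ is
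nonsingular if $\beta(w)$ is, that is, if all differences satisfy
\begin{equation}\label{transverse}
\xi_i=0\quad\Longrightarrow\quad\xi_{i-1}\xi_{i+1}<0.
\end{equation}
The discretized braid pairs $u\rel v$ of \cite{GVV} are the nonsingular diagrams
on the grids $\frac1d\Z$.

\subsection{Counting crossings}\label{count}
Fix $p\ge2$ with $\tau^p=\id$, so that all strands have period $p$ in $x$. For a
difference $\xi$ on a grid, let $z(\xi)$ be the number of sign changes in one
such period, counted cyclically with zeros omitted. Put
\[
\ell(w)=\sum_{\alpha<\gamma}z(w^\alpha-w^\gamma).
\]
This nonnegative integer is defined for singular diagrams too. It is lower
semicontinuous, because nonzero entries keep their signs under perturbation,
and it is locally constant on the open set \eqref{transverse}. For a nonsingular
topological diagram we define $\ell$ in the same way, with $z$ counting zeros.
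On nonsingular diagrams $\ell$ is $p$ times the number of crossings.

The first of the following rules is evident, and the second follows by deleting
the old entry and inserting the new one.
\begin{enumerate}
\item[(Z1)] Deleting an entry does not increase $z$. Inserting an entry which is
zero, or has the sign of one of its two neighbors, does not change $z$.
\item[(Z2)] Replacing $\xi_i$ by a number which is zero, or has the sign of one
of $\xi_{i-1},\xi_i,\xi_{i+1}$, does not increase $z$.
\end{enumerate}

\subsection{Relative braid classes}
An \emph{isotopy} is a path of nonsingular topological diagrams, continuous in
the uniform norm, along which $\ell$ is constant.\footnote{Every isotopy of
positive braids preserves the number of crossings. Admitting merely continuous
strands does not change which discretized braids are isotopic, since the proof
of Theorem~\ref{main} replaces any isotopy between them by a piecewise linear
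one.} Both $u$ and $v$ may move. The equivalence classes are the
\emph{topological classes} of pairs, written $\{u\rel\{v\}\}$ in \cite{GVV}.
Such a class is \emph{bounded} if, starting from any member, the diagrams
reached by isotopies fixing the skeleton are uniformly bounded. It is
\emph{proper} if no such isotopy, parametrized by $[0,1)$, converges to a
collapsed diagram.

Fix a grid $G$ and a nonsingular skeleton $v$ on it. Let $X$ be the space of all
free parts $u$ on $G$; it is $\R^{nd}$ modulo a finite group of relabelings. We
write $\ell(u)$ for $\ell(u\cup v)$, and call $u$ nonsingular or collapsed if
$u\cup v$ is. Set
\[
X_k=\{u\in X:\ell(u)=k\},\qquad X_{<k}=\{u\in X:\ell(u)<k\}.
\]
The set $X_{<k}$ is closed. The path components of the nonsingular part of $X$
are the \emph{discrete classes}. They are open, and each lies in one level $X_k$
and, via $\beta$, in one topological class.

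Prescribing the signs ($+$, $-$ or $0$) of all $\xi_i$ cuts $\R^{nd}$ into
finitely many relatively open convex cells, and each discrete class is a union
of images of cells. So there are finitely many classes, and any point in the
closure of a class is the end of a segment which otherwise lies in the class.
Hence a discrete class $C$ in a bounded proper topological class satisfies
\begin{equation}\label{proper}
\overline C\text{ is compact and contains no collapsed diagram.}
\end{equation}
This is our only use of the two hypotheses.

\subsection{Sampling}
\begin{definition}
A grid $G$ \emph{resolves} a nonsingular topological diagram if each difference
has at most one zero in each closed interval $[x_i,x_{i+1}]$.
\end{definition}

Every sufficiently fine grid resolves a given nonsingular diagram. If $w$ is
nonsingular on $G$, then $G$ resolves $\beta(w)$.

\begin{lemma}\label{chord}
If $G$ resolves $w$, then $w|_G$ is nonsingular and $\beta(w|_G)$ is isotopic to
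$w$. Moreover, any grid $G'\supset G$ resolves $w$, and $G$ resolves
$\beta(w|_{G'})$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, replace each strand by its chord over each interval
$[x_i,\,x_i+t(x_{i+1}-x_i)]$. This deforms $w$ continuously into $\beta(w|_G)$,
fixes the values on $G$, and acts on differences by the same rule. If a
difference has no zero in $(x_i,x_{i+1})$, then it vanishes at no more than one
endpoint, so it keeps its strict sign in this open interval. If it has a zero
there, then its endpoint values have opposite signs, and for every $t$ it has
exactly one zero in between. So the deformation is an isotopy.

Clearly $G'$ resolves $w$. The deformation for $G'$ preserves the zeros on $G'$
and the number of zeros between consecutive points of $G'$, which gives the
last claim.
\end{proof}

\section{Parabolic flows and the homotopy index}\label{flows}

Throughout this section $G$ and $v$ are fixed.

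\subsection{Monotonicity}
A \emph{parabolic flow fixing $v$} is a local flow $\Psi^t$ on $X$ given by
\[
\dot u^\alpha_i=\RR_i(u^\alpha_{i-1},u^\alpha_i,u^\alpha_{i+1}),
\]
where the functions $\RR_i=\RR_{i+d}$ are $C^1$, satisfy $\partial_1\RR_i>0$ and
$\partial_3\RR_i\ge0$, and vanish along the strands of $v$. (The case in which
the other inequality is the strict one is symmetric.) Such flows exist by
Appendix~\ref{app}. Let $\Psi^t$ be any one of them.

By the mean value theorem, each difference of $\Psi^tu\cup v$ solves a linear
system
\begin{equation}\label{linear}
\dot\xi_i=a_i(t)\xi_{i-1}+b_i(t)\xi_i+c_i(t)\xi_{i+1},\qquad i\in\Z/pd\Z,
\end{equation}
with continuous coefficients, $a_i>0$ and $c_i\ge0$. In particular an orbit is
collapsed at all times or at none.

\begin{lemma}\label{sturm}
If $s<t$, then $\ell(\Psi^su)\ge\ell(\Psi^tu)$. The inequality is strict if
$\Psi^tu$ is singular and not collapsed.
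\end{lemma}

\begin{proof}
Approximate \eqref{linear} by Euler's method with step $\delta$, updating one
entry at a time:
\[
\xi_i\ \longmapsto\ \delta a_i\xi_{i-1}+(1+\delta b_i)\xi_i+\delta c_i\xi_{i+1}.
\]
A sweep through all $i$ differs from the usual Euler step by $O(\delta^2)$, so
the scheme converges. For small $\delta$ the three coefficients are nonnegative,
and (Z2) applies. By lower semicontinuity, $z(\xi)$ is nonincreasing in time.

For strictness take $t=0$. After shifting indices and changing sign, some
difference satisfies at time $0$
\[
\xi_0>0,\qquad\xi_1=\dots=\xi_r=0,\qquad\xi_{r+1}\ne0,
\]
where $r\ge1$, and $r\ge2$ if $\xi_{r+1}<0$. Then $\dot\xi_1(0)>0$. Choose
$I=(-\epsilon,0)\subset(s,0)$ on which $\xi_1<0$ and the nonzero entries of
$\xi(0)$ keep their signs.

One of $\xi_2,\dots,\xi_{r+1}$ is positive at some time $s'\in I$. For otherwise
$r\ge2$ and $\dot\xi_2-b_2\xi_2=a_2\xi_1+c_2\xi_3<0$ on $I$; since $\xi_2(0)=0$,
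this forces $\xi_2>0$ on $I$, a contradiction. So the block
$\xi_0,\dots,\xi_{r+1}$ has at least two sign changes at time $s'$ and at most
one at time $0$, while the other sign changes of $\xi(0)$ are still present at
time $s'$. Thus $z(\xi(s))\ge z(\xi(s'))>z(\xi(0))$.
\end{proof}

\begin{lemma}\label{local}
Every $u\in X_k$ which is not collapsed has a neighborhood in $X_k$ contained in
the closure of a single discrete class $C\subset X_k$.
\end{lemma}

\begin{proof}
Monotonicity and lower semicontinuity give $\ell(\Psi^Tu)=k$ for a small $T>0$.
By Lemma~\ref{sturm}, $\Psi^Tu$ is nonsingular; let $C$ be its class. For
$u'\in X_k$ near $u$ we have $\Psi^Tu'\in C$, so $\ell(\Psi^tu')=k$ on $[0,T]$.
By Lemma~\ref{sturm} again, $\Psi^tu'$ is nonsingular for $0<t\le T$, and
therefore lies in $C$. Let $t\to0$.
\end{proof}

\subsection{The index}
A compact pair $(N,N^-)$ is an \emph{index pair} if (i) the largest invariant
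subset of $N$ lies in the interior of $N\setminus N^-$; (ii) a forward orbit
starting in $N^-$ stays in $N^-$ as long as it stays in $N$; and (iii) a forward
orbit cannot leave $N$ without first meeting $N^-$. The \emph{Conley index} of
$N$ is then the pointed homotopy type of $N/N^-$. It is the same for all index
pairs with the same invariant set \cite{Conley}. As usual, a quotient by the
empty set adds a base point.

\begin{definition}[{\cite[Definitions 16 and 18]{GVV}}]\label{defH}
Let $w=u\cup v$ be a nonsingular diagram on $G$ whose topological class is
bounded and proper. Let $B\subset X$ be the set of nonsingular $u'$ such that
$\beta(u'\cup v)$ is isotopic to $\beta(w)$. Then
\[
\hh(w)=\hh(u\rel v)=\bigvee_{C\subset B}h(C),
\]
where $C$ runs over the discrete classes in $B$, and $h(C)$ is the Conley index
of $\overline C$ for $\Psi^t$.
\end{definition}

Thus $B$ is the whole fiber over $v$ of the class of pairs; compare
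\cite[\S3.2]{CV} and \S\ref{fixed} below. The next result shows that the
definition makes sense and removes the flow from it. It plays the role of the
intrinsic description in \cite[\S4.4]{GVV}.

\begin{proposition}\label{model}
Let $k=\ell(w)$, $K=\overline B\cap X_k$ and $Y=K\cup X_{<k}$. Then $K$ is open
and closed in $X_k$, its nonsingular points are those of $B$, and $\hh(w)$ is
the pointed homotopy type of $Y/X_{<k}$.
\end{proposition}

\begin{proof}
For a class $C\subset B$ put $N=\overline C$, $N^-=N\cap X_{<k}$ and
$K_C=N\cap X_k$. By lower semicontinuity, $N=K_C\cup N^-$. Classes are open and
disjoint, so the closure of one meets no other. In particular all points of
$N\setminus C$ are singular. If $u'\in K_C$, then Lemma~\ref{local} applies by
\eqref{proper}. The neighborhood it provides meets $C$, so the class it provides
is $C$. Hence the sets $K_C$ are pairwise disjoint, and open as well as closed
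in $X_k$. This proves the first two claims.

We check that $(N,N^-)$ is an index pair. Property (ii) is monotonicity. An
orbit starting in $K_C$ stays in $K_C$ as long as $\ell=k$. So before it can
leave $N$ there is a first time at which it meets the closed set $X_{<k}$, and
at that time it lies in $N^-$. This is (iii).

For (i), consider a complete orbit in $N$. If it met $N^-$ it would be singular
from then on, and by Lemma~\ref{sturm} the integer $\ell\ge0$ would decrease
strictly forever. So $\ell=k$ along the orbit. By the same lemma the orbit is
never singular, and so lies in the open set $C$.

Finally, $Y$ is the union of $X_{<k}$ and finitely many closed sets
$\overline C$, which meet one another only inside $X_{<k}$. So $Y/X_{<k}$ is the
wedge of the spaces $N/N^-$.
\end{proof}

\section{Stabilization and invariance}\label{invariance}

All diagrams whose index is taken in this section are nonsingular and belong to
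a bounded proper topological class.

\subsection{Removing a column}

\begin{proposition}\label{delete}
Let $w'$ be a diagram on $G'$, and let $G\subset G'$ be a grid which resolves
$\beta(w')$. Then $\hh(w')=\hh(w'|_G)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{chord} and induction we may assume $G'\setminus G=x+\Z$. Let
$x^-<x<x^+$ be the neighbors of $x$ in $G$. Use the notation $v,X,B,K,Y$ for
$w'|_G$, and the same letters with primes for $w'$. By Lemma~\ref{chord} the two
diagrams are isotopic, so $k$ is the same for both. Let $P:X'\to X$ be
restriction to $G$. We show that $P$ is a homotopy equivalence of pairs
$(Y',X'_{<k})\to(Y,X_{<k})$, which suffices by Proposition~\ref{model}.

\smallskip
\emph{Step 1: the missing column of the skeleton is a monotone function of its
neighbors.} Let $r^\alpha,y^\alpha,s^\alpha$ be the values of the skeletal strand
$\alpha$ at $x^-,x,x^+$. If $y^\alpha>y^\gamma$, then $r^\alpha>r^\gamma$ or
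$s^\alpha>s^\gamma$, since otherwise these strands would meet twice in
$[x^-,x^+]$. Define
\begin{equation}\label{phi}
\phi(r,s)=\max_\alpha\bigl\{y^\alpha-M(r^\alpha-r)_+-M(s^\alpha-s)_+\bigr\},
\end{equation}
where $\alpha$ runs over the skeleton and $a_+=\max(a,0)$. This function is
continuous and nondecreasing in each variable. If $M$ is large, then
$\phi(r^\gamma,s^\gamma)=y^\gamma$ for all $\gamma$. Indeed, the term
$\alpha=\gamma$ equals $y^\gamma$, and in any term with $y^\alpha>y^\gamma$ a
positive multiple of $M$ is subtracted.

\smallskip
\emph{Step 2: the homotopy.} Define $J:X\to X'$ by keeping the values on $G$ and
setting
\[
(Ju)^\alpha(x+j)=\phi\bigl(u^\alpha(x^-+j),\,u^\alpha(x^++j)\bigr),\qquad j\in\Z.
\]
Then $PJ=\id$, and
\[
F_t=(1-t)\,\id+t\,JP,\qquad 0\le t\le1,
\]
joins the identity of $X'$ to $JP$. By Step 1, the same formulas applied to the
skeleton give $Jv=v'$ and $F_tv'=v'$.

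Since $\phi$ is monotone, each entry which $J$ inserts in a difference is zero
or has the sign of a neighbor. The corresponding entry produced by $F_t$ is a
convex combination of this entry and the old one. So (Z1) and (Z2) give
\begin{equation}\label{filtered}
\ell\circ P\le\ell,\qquad\ell\circ J=\ell,\qquad\ell\circ F_t\le\ell.
\end{equation}
As $F_aF_b=F_{a+b-ab}$, the last inequality shows that $\ell(F_tu')$ is
nonincreasing in $t$.

\smallskip
\emph{Step 3: the classes correspond.} We claim that
\begin{equation}\label{match}
\text{if }\ \ell(u')=\ell(Pu')=k,\ \text{ then }\quad u'\in K'\iff Pu'\in K.
\end{equation}
By \eqref{proper}, either side implies that $u'$ is not collapsed, so we may
assume this. By Lemma~\ref{local}, $u'$ is a limit of nonsingular points
$u'_\nu\in X'_k$. Classes are open, so we may arrange that no difference
involving a strand of $u'_\nu$ has a zero on $G'$. For large $\nu$, lower
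semicontinuity and \eqref{filtered} give $\ell(Pu'_\nu)=k$. Restriction to $G$
therefore loses no sign change, so none of these differences changes sign twice
in an interval $[x^-+j,x^++j]$. The differences within the skeleton are covered
by the hypothesis. Thus $G$ resolves $\beta(u'_\nu\cup v')$.

By Lemma~\ref{chord}, $Pu'_\nu$ is nonsingular, and $u'_\nu\in B'$ if and only if
$Pu'_\nu\in B$. This is \eqref{match} for $u'_\nu$. It passes to the limit
because $K'$ and $K$ are open and closed in $X'_k$ and $X_k$.

\smallskip
By \eqref{filtered} and \eqref{match}, $P$ and $J$ are maps between the pairs
$(Y',X'_{<k})$ and $(Y,X_{<k})$. Each $F_t$ preserves $X'_{<k}$. For $u'\in K'$,
the path $F_tu'$ remains in $K'$ as long as $\ell=k$, and lies in $X'_{<k}$
afterwards. So $F_t$ is a homotopy of pairs, and $J$ is a homotopy inverse of
$P$.
\end{proof}

\subsection{A topological invariant}
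On a fixed grid, the index sees only the order of the strands in each column.

\begin{lemma}\label{order}
If corresponding differences of two diagrams $w,\tilde w$ on $G$ have the same
sign at every point of $G$, then $\hh(w)=\hh(\tilde w)$.
\end{lemma}

\begin{proof}
Choose increasing homeomorphisms $f_i=f_{i+d}$ of $\R$ with
$f_i(w_i^\alpha)=\tilde w_i^\alpha$ for all $\alpha$. Applying $(1-t)\id+tf_i$
to the $i$th column of any diagram changes the sign of no difference, and so
moves nonsingular diagrams by an isotopy. At $t=1$ we obtain a homeomorphism
$X\to\tilde X$ which preserves $\ell$ and takes $B$ onto $\tilde B$. Now use
Proposition~\ref{model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $w_t$, $0\le t\le1$, be an isotopy from $\beta(u\cup v)$ to
$\beta(\tilde u\cup\tilde v)$. Put $H(t)=\hh(w_t|_G)$, where $G$ is any grid
resolving $w_t$. This does not depend on $G$: by Lemma~\ref{chord} and
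Proposition~\ref{delete}, two such grids give the same index as their union.
Taking the original grids, we get $H(0)=\hh(u\rel v)$ and
$H(1)=\hh(\tilde u\rel\tilde v)$.

Given $t$, choose $G$ which resolves $w_t$ and contains no zero of any of its
differences. For $s$ near $t$, the differences of $w_s$ and $w_t$ have the same
signs on $G$. The sign changes on $G$ already account for
$\ell(w_t)=\ell(w_s)$ zeros, so $w_s$ has no others, and $G$ resolves $w_s$ too.
Lemma~\ref{order} gives $H(s)=H(t)$. Thus $H$ is locally constant on $[0,1]$,
and $H(0)=H(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Let $w=u\cup v$. The differences of $\beta(\E w)$ are nonzero constants on
$[\frac d{d+1},1]$. So the grid $\frac1{d+1}\Z$ still resolves $\beta(\E w)$
after the points $\frac d{d+1}+\Z$ are removed. The restriction of $\E w$ to the
smaller grid is $w$, up to the spacing of the grid, and changing the spacing is
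an isotopy. Hence $\E w$ and $w$ are isotopic by Lemma~\ref{chord}, and
Theorem~\ref{main} applies.
\end{proof}

\section{Postlude}\label{postlude}

\subsection{Classes over a fixed skeleton}\label{fixed}
The skeleton may move during the isotopies in Definition~\ref{defH}, just as it
may in Theorem~\ref{main}. Holding it fixed selects one component of the
topological fiber, and gives a possibly smaller wedge $\hh_0$. This is the wedge
written in the proof of \cite[Theorem 20]{GVV}; in \cite[\S2.4]{GVV} a fiber is
not distinguished from its components. Our argument also applies component by
component, in the following sense.

Call a path of skeleta $v_t$ \emph{unbranched} if, for any two isotopies
$u_t\cup v_t$ and $u'_t\cup v_t$ in the given class, $u_0$ and $u_0'$ are isotopic
with $v_0$ fixed exactly when $u_1$ and $u_1'$ are isotopic with $v_1$ fixed.
Proposition~\ref{model} holds for any union of discrete classes in $B$. In
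Step~3 above and in Lemma~\ref{order}, the classes are matched by isotopies
whose path of skeleta does not depend on the free strands. So both arguments
hold word for word for $\hh_0$ when that path is unbranched.

It follows that Theorem~\ref{stab} holds for $\hh_0$ with no further assumption.
In that case the deformation of Lemma~\ref{chord} preserves the horizontal order
of the crossings of the skeleton, ties included. Matching first the abscissae of
these crossings and then the strands on each vertical line, by piecewise linear
maps, extends the motion of the skeleton to an isotopy of the annulus which
takes vertical lines to vertical lines. Pulling back by it shows that the path
is unbranched.

It also follows that Theorem~\ref{main} holds for $\hh_0$ whenever all paths are
unbranched, that is, whenever components of the fiber neither merge nor split as
the skeleton moves. The continuation argument of \cite[Theorem 15(c)]{GVV}, if
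read component by component, presupposes behavior of this kind. We do not assert
that it always occurs; for $\hh$ it is not needed.

\subsection{The whole filtration}
Steps 1 and 2 of Proposition~\ref{delete} involve only the skeleton, and use
neither properness nor boundedness. Applying the proof of Theorem~\ref{main} to
an isotopy of skeleta therefore shows that the filtered space
$X_{<1}\subset X_{<2}\subset\dots\subset X$ depends, up to filtered homotopy
equivalence, only on the topological class of $v$ and on the permutation of the
free strands.

\appendix
\section{A parabolic flow with a given skeleton}\label{app}

Let $v$ be nonsingular on $G$, fix $0\le i<d$, and let $s_1,\dots,s_q$ be the
distinct values among the $v_i^\alpha$. By \eqref{transverse}, the strands with
$v^\alpha_i=s_j$ are strictly ordered at $i-1$ and in the opposite way at $i+1$.
So there is a nonincreasing $C^1$ function $g_j$ with
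$g_j(v^\alpha_{i+1})=v^\alpha_{i-1}$ for all these strands. Choose smooth
functions $\chi_j\ge0$ with $\chi_j(s_j)=1$ and $\chi_j(s_l)=0$ for $l\neq j$.
Then
\[
\RR_i(r,s,t)=r-\sum_{j=1}^q\chi_j(s)\,g_j(t),
\]
extended periodically in $i$, has $\partial_1\RR_i=1$ and $\partial_3\RR_i\ge0$,
and vanishes along $v$.

\end{document}
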